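\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\one}{\mathbf{1}}

\title[Products of free groups and non-QI-embeddings]{Subgroups of products of free groups, finiteness properties and non-QI-embeddings into linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Llosa Isenrich and Tsouvalas proved that for every $m$ some linear ${\rm CAT}(0)$ group has a subgroup of type $\mathcal F_{m-1}$ and not $\mathcal F_m$ with no quasi-isometrically embedded representation over any local field. Their examples come from complex hyperbolic lattices. We give a short proof of their theorem in full, using an explicit subgroup of a direct product of free groups. This subgroup contains elements whose powers grow like a square root over arbitrarily long ranges, and the Cayley--Hamilton theorem forbids such growth in a quasi-isometrically embedded linear group.
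\end{abstract}

\maketitle

\section{Introduction}

An element of a finitely generated linear group can be measured by its word length, or by the logarithms of its singular values. A representation is a quasi-isometric embedding when the two measurements are comparable. Many non-positively curved groups have such a representation, the most basic examples being direct products of free groups. Restricting it to a distorted subgroup destroys this property. One may still hope that the subgroup has a better representation of its own, at least if its finiteness properties are good enough.

Llosa Isenrich and Tsouvalas showed that this hope fails \cite[Theorem 1.1]{LIT}. The purpose of this note is to give a simpler proof of their theorem, which also shows that the ambient group can be a product of free groups.

\begin{theorem}\label{thm:main}
Let $m\geq 1$. There are a ${\rm CAT}(0)$ group $G$, namely the direct product of $16^m+m$ free groups of rank two, and a subgroup $L<G$ such that:
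\begin{enumerate}
\item $L$ has type $\mathcal F_{m-1}$ but not type $\mathcal F_m$;
\item some representation $G\to\GL_s(\mathbb C)$ is a quasi-isometric embedding;
\item no representation $L\to\GL_d(k)$, for any $d$ and any local field $k$, is a quasi-isometric embedding; and
\item some faithful irreducible representation $L\to\GL_\ell(\mathbb C)$ is not the restriction of a representation $G\to \GL_\ell(\mathbb C)$.
\end{enumerate}
\end{theorem}

Recall that a group has \emph{type $\mathcal F_m$} if it has a classifying space with finitely many cells in dimensions at most $m$. For $m=1$ the group $L$ is not finitely generated, so we prove (3) in a stronger form that is meaningful for every $m$: the group $L$ has a finitely generated direct factor with no quasi-isometrically embedded representation.

The closest predecessor of \cite{LIT} is work of Tsouvalas \cite{Tso}. He found finitely generated subgroups of a product of two free groups, and finitely presented subgroups of a product of two hyperbolic groups, which satisfy (3). He did so by bounding the Cartan projections of long commutators in all representations of a fibre product, and comparing these bounds with word lengths. The proof in \cite{LIT} applies his estimates to fibre products of arithmetic lattices in $\mathsf{PU}(n,1)$. Their finiteness properties come from a theorem of Llosa Isenrich and Py \cite{LIP}, together with results on fibre products and $\ell^2$-Betti numbers. Part (4) is obtained there from residual $p$-finiteness and the dynamics of proximal elements.

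We replace the fibre products by the following groups. Throughout, $F$ is the free group on $x,y$.

\begin{theorem}\label{thm:K}
Let $m\geq1$ and $\Omega=\{0,1\}^{4m}$. Let $K<F^\Omega$ consist of the tuples $(g_\omega)_{\omega\in\Omega}$ for which the exponent sums of $x$ and of $y$ in $g_\omega$ are polynomial functions of $\omega$ of degree at most $m$. Then:
\begin{enumerate}
\item $K$ has type $\mathcal F_m$; and
\item no representation of $K$ over a local field is a quasi-isometric embedding.
\end{enumerate}
\end{theorem}

Part (1) is a quick application of a classical criterion of Meinert. For part (2), we place the commutator $w_n=[x^n,[x^n,y^n]]$ at one vertex of the cube $\Omega$ and show that $w_n^q$ has length about $\sqrt q\,n^{3/2}$ in $K$ when $n$ is large compared with $q$. The lower bound holds because a product of three polynomials of degree $m$ has alternating sum zero over $\Omega$. The upper bound holds because a product of four such polynomials can be supported at a single vertex. Square root growth of powers is familiar from the centre of the Heisenberg group, and a few lines of linear algebra show that it rules out quasi-isometrically embedded representations. Apart from textbook facts, we quote only Meinert's criterion and the finiteness properties of the Stallings--Bieri groups.

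Several of the ideas have earlier sources. Nested commutators of $x^n$ and $y^n$ serve as test elements in \cite{Tso}. From \cite{LIT} we keep two devices: multiplying by a Stallings--Bieri group to adjust the finiteness properties, and twisting a tensor product by a character to obtain (4). The definition of $K$ is modelled on Reed--Muller codes and on the cube groups of Host and Kra \cite{HK}, \cite[Appendix E]{GT}. Subdirect products of free groups built from polynomial sequences appear in \cite{BHMS}, and the use of commutators to shrink supports is standard in that subject \cite{BM}.

\subsection*{Structure} Section \ref{sec:background} recalls the facts we need on finiteness properties and proves an inequality for powers in quasi-isometrically embedded linear groups. In Section \ref{sec:lengths} we show that $K$ has type $\mathcal F_m$ and estimate the length of $w_n^q$. Section \ref{sec:proofs} deduces the two theorems.

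\section{Background and preliminary results}\label{sec:background}

We write $[g,h]=ghg^{-1}h^{-1}$, and $|\cdot|_H$ denotes the word length on a group $H$ with respect to a fixed finite generating set.

\subsection{Finiteness properties in products of free groups}

The following criterion is due to Meinert \cite{Mei}. It rests on the theory of $\Sigma$-invariants of Bieri and Renz \cite{BR,Ren}; see also \cite[Section 6.1]{Kuc}.

\begin{theorem}\label{thm:Meinert}
Let $D$ be a direct product of finitely many finitely generated free groups, and let $H<D$ contain $[D,D]$. If every non-zero homomorphism $D\to\mathbb R$ vanishing on $H$ is non-zero on more than $m$ of the factors, then $H$ has type $\mathcal F_m$.
\end{theorem}

The \emph{Stallings--Bieri group} $SB_m$ is the kernel of the homomorphism $F^m\to\mathbb Z$ that sends all $2m$ standard generators to $1$. It has type $\mathcal F_{m-1}$ but not $\mathcal F_m$ \cite{Sta,Bie}. We also use that a direct product of two groups has type $\mathcal F_j$ if and only if both factors do; see \cite[Section 7.2]{Geo}.

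\subsection{Cartan projections and the growth of powers}

Let $k$ be a local field. Give $k^d$ the Euclidean or Hermitian norm if $k$ is Archimedean, and the maximum norm otherwise. Using the associated operator norm, put
\[
\nu(M)=\max\big\{\log\|M\|,\ \log\|M^{-1}\|\big\}\geq0,\qquad M\in\GL_d(k).
\]
The Cartan projection $\mu(M)\in\mathbb R^d$ lists the logarithms of the singular values of $M$. Its largest entry is $\log\|M\|$ and its smallest is $-\log\|M^{-1}\|$, so its Euclidean norm lies between $\nu(M)$ and $\sqrt d\,\nu(M)$. Hence a representation $\rho:H\to\GL_d(k)$ of a finitely generated group is a \emph{quasi-isometric embedding} in the sense of \cite{LIT} if and only if there is $c\geq1$ with
\begin{equation}\label{eq:QI}
c^{-1}|g|_H-c\leq\nu(\rho(g))\leq c|g|_H+c\qquad\text{for all }g\in H.
\end{equation}

The next proposition is all that we need to know about such representations. Its proof is a variant of a standard comparison between the norms of powers of a matrix and its spectral radius; compare \cite[(1)]{Boc}.

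\begin{proposition}\label{prop:powers}
Suppose that a finitely generated group $H$ has a quasi-isometrically embedded representation over a local field. Then there is $E>0$ such that
\[
|g^q|_H\leq E\Big(|g|_H+\frac1q\,|g^{q^2}|_H+q\Big)\qquad\text{for all $g\in H$ and $q\geq1$.}
\]
\end{proposition}

\begin{proof}
By \eqref{eq:QI}, it is enough to show that every $M\in\GL_d(k)$ satisfies
\begin{equation}\label{eq:matrix}
\nu(M^q)\leq d\,\nu(M)+\frac1q\,\nu(M^{q^2})+q\log(2d).
\end{equation}
Put $r=\exp\big(\nu(M^{q^2})/q^2\big)\geq1$. Every eigenvalue of $M$ in an algebraic closure of $k$ has absolute value at most $\|M^{q^2}\|^{1/q^2}\leq r$. The Cayley--Hamilton theorem therefore gives $M^d=\sum_{i=1}^d c_iM^{d-i}$ with $|c_i|\leq\binom di r^i\leq(dr)^i$. We claim that
\[
\|M^j\|\leq e^{d\nu(M)}(2dr)^j\qquad\text{for all }j\geq0.
\]
For $j<d$ this follows from $\|M^j\|\leq e^{j\nu(M)}$. For $j\geq d$, induction gives
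\[
\|M^j\|\leq\sum_{i=1}^d(dr)^i\|M^{j-i}\|\leq e^{d\nu(M)}(2dr)^j\sum_{i=1}^d2^{-i},
\]
which proves the claim. Taking $j=q$ bounds $\log\|M^q\|$ by the right-hand side of \eqref{eq:matrix}. That expression is unchanged when $M$ is replaced by $M^{-1}$, so it bounds $\log\|M^{-q}\|$ as well.
\end{proof}

\section{Word lengths in polynomial subgroups of products of free groups}\label{sec:lengths}

Fix $m\geq1$, and let $\Omega=\{0,1\}^{4m}$ and $\one=(1,\dots,1)\in\Omega$. A function $f:\Omega\to\mathbb Q$ has \emph{degree at most $j$} if it is given by a rational polynomial of degree at most $j$ in the coordinates $\omega_1,\dots,\omega_{4m}$. Its alternating sum is
\[
\Delta(f)=\sum_{\omega\in\Omega}(-1)^{\omega_1+\dots+\omega_{4m}}f(\omega).
\]
A monomial of degree less than $4m$ omits some coordinate, and summing over that coordinate first gives zero. Thus
\begin{equation}\label{eq:vanish}
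\Delta(f)=0\qquad\text{whenever $f$ has degree at most $3m$.}
\end{equation}

Let $\xi,\eta:F\to\mathbb Z$ be the exponent sums of $x$ and $y$. We apply functions on $F$ to tuples coordinatewise, so that for $g\in F^\Omega$ the symbol $\xi(g)$ means the function $\omega\mapsto\xi(g_\omega)$. The group in Theorem \ref{thm:K} is
\[
K=\big\{g\in F^\Omega \mid \xi(g)\text{ and }\eta(g)\text{ have degree at most }m\big\}.
\]
It contains $[F,F]^\Omega$. \emph{We regard $[F,F]$ as a subgroup of $K$ by placing its elements in the coordinate $\one$, with the identity in all other coordinates.} Every function $p:\Omega\to\{0,1\}$ of degree at most $m$ defines a homomorphism
\[
\iota_p:F\to K,\qquad \iota_p(h)_\omega=h^{p(\omega)}.
\]

\begin{lemma}\label{lem:finiteness}
The group $K$ has type $\mathcal F_m$. In particular, it is finitely generated.
\end{lemma}

\begin{proof}
Let $\chi:F^\Omega\to\mathbb R$ be a non-zero homomorphism vanishing on $K$. Let $\chi_\omega$ be its restriction to the factor indexed by $\omega$, and put $S=\{\omega\mid\chi_\omega\neq0\}$. By Theorem \ref{thm:Meinert}, it suffices to rule out $|S|\leq m$.

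Suppose that $|S|\leq m$ and fix $v\in S$. For each other point of $S$, choose a function of the form $\omega_i$ or $1-\omega_i$ that vanishes at that point and equals $1$ at $v$. The product $p$ of these functions takes values in $\{0,1\}$ and has degree at most $m$. Then $\chi_v=\chi\circ\iota_p=0$, a contradiction.
\end{proof}

From now on $|\cdot|$ applied to a group element means $|\cdot|_K$. For integers $a,b\geq1$, put
\[
w(a,b)=[x^a,[x^a,y^b]],\qquad w_n=w(n,n).
\]
Let $\gamma_4(F)$ be the fourth term of the lower central series. It is generated by the commutators $[h_1,[h_2,[h_3,h_4]]]$ with $h_i\in F$. Modulo $\gamma_4(F)$, a commutator $[h_1,[h_2,h_3]]$ is multiplicative in each entry, so
\begin{equation}\label{eq:trilinear}
w(a,b)\equiv w(1,1)^{a^2b}\pmod{\gamma_4(F)}.
\end{equation}

\subsection{The lower bound}

Let $E_{ij}$ denote the $4\times4$ matrix units. Define $\theta:F\to\GL_4(\mathbb Z)$ by $\theta(x)=I+E_{12}+E_{23}$ and $\theta(y)=I+E_{34}$. Then
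\[
\theta=\begin{pmatrix}1&\xi&\binom{\xi}{2}&B\\0&1&\xi&A\\0&0&1&\eta\\0&0&0&1\end{pmatrix}
\]
for certain functions $A,B:F\to\mathbb Z$. Matrix multiplication gives
\begin{align}
A(gh)&=A(g)+A(h)+\xi(g)\eta(h),\label{eq:A}\\
B(gh)&=B(g)+B(h)+\xi(g)A(h)+\tbinom{\xi(g)}2\eta(h),\label{eq:B}
\end{align}
as well as $\theta([x,y])=I+E_{24}$ and $\theta(w(1,1))=I+E_{14}$. Since the upper unitriangular $4\times 4$ matrices form a nilpotent group of class three, $\theta$ kills $\gamma_4(F)$. By \eqref{eq:trilinear}, we get $B(w_n^q)=qn^3$.

\begin{lemma}\label{lem:lower}
There is $C_1>0$ such that $|w_n^q|\geq C_1\sqrt q\,n^{3/2}$ for all $n,q\geq1$.
\end{lemma}

\begin{proof}
For $g,h\in K$, put $\Phi(g)=\Delta(B(g))$ and $\beta(g,h)=\Delta(\xi(g)A(h))$. The last term of \eqref{eq:B} has degree at most $3m$, so \eqref{eq:vanish} gives
\[
\Phi(gh)=\Phi(g)+\Phi(h)+\beta(g,h).
\]
The map $\beta$ is a homomorphism in its first variable. It is also one in its second variable, because \eqref{eq:A} and \eqref{eq:vanish} give
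\[
\beta(g,hh')-\beta(g,h)-\beta(g,h')=\Delta\big(\xi(g)\xi(h)\eta(h')\big)=0.
\]
Hence, if $g=s_1\cdots s_t$ is a shortest word for $g$ in the generators of $K$ and their inverses, then
\[
\Phi(g)=\sum_i\Phi(s_i)+\sum_{i<j}\beta(s_i,s_j)\leq Ct^2=C|g|^2,
\]
where $C>0$ depends only on the generating set. Finally, $w_n^q$ is supported at $\one$, which has sign $+1$ in $\Delta$. Therefore $\Phi(w_n^q)=B(w_n^q)=qn^3$.
\end{proof}

\subsection{The upper bound}

Let $\delta_{a,b}$ be the endomorphism of $F$ given by $x\mapsto x^a$ and $y\mapsto y^b$. Note that $\delta_{a,b}(w(a',b'))=w(aa',bb')$.

\begin{lemma}\label{lem:deep}
For every $u\in\gamma_4(F)$ there is $C(u)>0$ such that $|\delta_{a,b}(u)|\leq C(u)(a+b)$ for all $a,b\geq1$.
\end{lemma}

\begin{proof}
We may assume that $u=[h_1,[h_2,[h_3,h_4]]]$, as such elements generate $\gamma_4(F)$. Split the $4m$ coordinates into four blocks of size $m$, and let $p_i$ be the product of the coordinates in the $i$-th block. Put $g_i=\iota_{p_i}(\delta_{a,b}(h_i))\in K$. At every vertex other than $\one$, some $p_i$ vanishes, so the corresponding $g_i$ is trivial there. Hence, in $K$,
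\[
\delta_{a,b}(u)=[g_1,[g_2,[g_3,g_4]]].
\]
We have $|\delta_{a,b}(h_i)|_F\leq(a+b)|h_i|_F$, and the four homomorphisms $\iota_{p_i}$ are Lipschitz. So each $|g_i|$ is at most a constant times $a+b$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:upper}
There is $C_2>0$ such that, whenever $q=4^j$ with $j\geq0$,
\[
\limsup_{n\to\infty}\frac{|w_n^q|}{n^{3/2}}\leq C_2\sqrt q,
\]
where $n$ runs over the powers of $4$.
\end{lemma}

\begin{proof}
Let $X\in K$ be the constant tuple with entry $x$. Let $Z\in K$ be the tuple with entry $yxy^{-1}$ at $\one$ and entry $x$ elsewhere. Then $[x^a,y]=X^aZ^{-a}$, and so $w(a,1)=[X^a,X^aZ^{-a}]$. Thus $|w(a,1)|\leq Ca$ for a constant $C$.

By \eqref{eq:trilinear}, the element $w(2,1)^{-1}w(1,4)$ lies in $\gamma_4(F)$. Applying Lemma \ref{lem:deep} to it and enlarging $C$, we obtain
\[
|w(a,4b)|\leq|w(2a,b)|+C(a+b)\qquad\text{for all }a,b\geq1.
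\]
If $b=4^t$, then $t$ applications of this inequality give
\begin{equation}\label{eq:wab}
|w(a,b)|\leq|w(2^ta,1)|+C\sum_{i=0}^{t-1}\big(2^ia+4^{t-1-i}\big)\leq 2C\big(a\sqrt b+b\big).
\end{equation}

Again by \eqref{eq:trilinear}, the element $u_q=w(1,q)^{-1}w(1,1)^q$ lies in $\gamma_4(F)$. We have $w_n^q=w(n,qn)\,\delta_{n,n}(u_q)$. If $q$ and $n$ are powers of $4$, then \eqref{eq:wab} and Lemma \ref{lem:deep} yield
\[
|w_n^q|\leq2C\big(\sqrt q\,n^{3/2}+qn\big)+2C(u_q)\,n.
\]
This proves the lemma with $C_2=2C$.
\end{proof}

\section{Subgroups with prescribed finiteness properties and no QI-representations}\label{sec:proofs}

We first combine the two bounds with Proposition \ref{prop:powers}, and then pass from $K$ to $L$.

\begin{proof}[Proof of Theorem \ref{thm:K}]
Part (1) is Lemma \ref{lem:finiteness}. For (2), suppose that $K$ has a quasi-isometrically embedded representation, and let $E$ be the constant from Proposition \ref{prop:powers}. Fix a power $q$ of $4$. Apply the proposition to $g=w_n$, divide by $n^{3/2}$, and let $n\to\infty$ through the powers of $4$. Using Lemma \ref{lem:lower} on the left, and Lemma \ref{lem:upper} with exponents $1$ and $q^2$ on the right, we get
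\[
C_1\sqrt q\leq E\Big(C_2+\frac1q\,C_2\,q\Big)=2EC_2.
\]
The constants do not depend on $q$, so this is false for large $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $N=16^m+m$ and
\[
G=F^\Omega\times F^m=F^N,\qquad L=K\times SB_m.
\]
The group $G$ acts geometrically on a product of trees, so it is ${\rm CAT}(0)$. Note that $L$ contains $[G,G]=[F,F]^N$. Fix a Schottky representation $\sigma:F\to\mathsf{SL}_2(\mathbb R)<\GL_2(\mathbb C)$. It is faithful and a quasi-isometric embedding.

\smallskip
(1) The factor $K$ has type $\mathcal F_m$, while $SB_m$ has type $\mathcal F_{m-1}$ but not $\mathcal F_m$. So $L$ has type $\mathcal F_{m-1}$ but not $\mathcal F_m$.

\smallskip
(2) The block diagonal representation $(g_1,\dots,g_N)\mapsto\sigma(g_1)\oplus\dots\oplus\sigma(g_N)$ is a quasi-isometric embedding of $G$ into $\GL_{2N}(\mathbb C)$, since the value of $\nu$ on this matrix is $\max_i\nu(\sigma(g_i))$.

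\smallskip
(3) By Theorem \ref{thm:K}, the finitely generated direct factor $K$ of $L$ has no quasi-isometrically embedded representation. If $L$ is finitely generated, that is, if $m\geq2$, then its direct factor $K$ is undistorted. A quasi-isometrically embedded representation of $L$ would therefore restrict to one of $K$.

\smallskip
(4) By \eqref{eq:A} and \eqref{eq:vanish}, the formula $\psi(g)=\Delta(A(g))$ defines a homomorphism $K\to\mathbb Z$. We extend it to $L$ by zero on $SB_m$. Put $\ell=2^N$ and define $\rho:L\to\GL_\ell(\mathbb C)$ by
\[
\rho(g)=2^{\psi(g)}\,\sigma(g_1)\otimes\dots\otimes\sigma(g_N),\qquad g=(g_1,\dots,g_N)\in L.
\]

If $\rho(g)=I$, then every $\sigma(g_i)$ is scalar and hence equal to $\pm I$. Since $\sigma$ is faithful and $F$ is torsion-free, $g=1$. Thus $\rho$ is faithful.

The group $\sigma([F,F])$ is not solvable, so it preserves no line in $\mathbb C^2$. By Burnside's theorem it spans the algebra of complex $2\times2$ matrices. As $L$ contains $[F,F]^N$, the image $\rho(L)$ spans the algebra of complex $\ell\times\ell$ matrices. Thus $\rho$ is irreducible.

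Finally, let $z\in K<L$ be the element $[x,y]$ placed at $\one$. Then $\psi(z)=A([x,y])=1$, so $\det\rho(z)=2^\ell$. But $z$ is a commutator in $G$, so it has determinant $1$ in every representation of $G$. Thus $\rho$ does not extend to $G$.
\end{proof}

We close by comparing the two families of examples.

\begin{rmk}
The group $K$ contains $[F,F]^\Omega$, and hence a free abelian group of rank $16^m$. The fibre products of complex hyperbolic lattices in \cite[Theorem 1.2]{LIT} contain no free abelian group of rank greater than two. That theorem concerns those particular groups; it is not needed for Theorem \ref{thm:main} and is not reproved here.
\end{rmk}

\end{document}
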